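\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem*{outline}{Outline}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{The cohomology of biquotients\\ via the singular Cartan model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem, due to Huebschmann and to Carlson and Franz,
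that $H^*_K(G/H)$ is isomorphic as a ring to $\Tor_{H^*(BG)}(H^*(BK),H^*(BH))$
when $H$ and $K$ are closed, connected subgroups of a connected Lie group $G$
and $2$ and the torsion primes of the three groups are inverted.
We map a Koszul complex into the singular Cartan model of a maximal torus of
$K\times H$ and then descend. The proof needs neither bar constructions,
$A_\infty$-maps and higher cup products nor the Eilenberg--Moore theorem.
\end{abstract}

With real coefficients, the cohomology ring of a homogeneous space can be found in a few lines.
The exterior generators of $H^*(G)$ transgress in the fibration $G\to G/H\to BH$.
One chooses transgression cochains for them in a commutative algebra of differential forms,
and multiplying these cochains gives a quasi-isomorphism from a Koszul complex.
This argument, which goes back to Cartan~\cite{Cartan} and Borel~\cite[\S\S24--25]{Borel}, yields
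\[
  H^*(G/H;\R)\cong \Tor_{H^*(BG)}\bigl(\R,H^*(BH)\bigr).
\]

Singular cochains do not commute, so for other coefficients this argument gave way to
collapse theorems for the Eilenberg--Moore spectral sequence,
which determine the additive structure~\cite{Baum,GM,Munkholm,Wolf}.
Franz~\cite{FranzHomog} obtained the ring structure when $2$ is invertible,
and Carlson~\cite{CF}, in a paper with an appendix joint with Franz,
extended the result to two-sided actions.
Carlson later found that the ring isomorphism is already contained in
Huebschmann's unpublished habilitation thesis~\cite[Cor.~6.2]{Huebschmann},
which treats general pullbacks of spaces with polynomial cohomology
and which we know only through Carlson's account~\cite{CarlsonTor}.
More recently, Horel~\cite{Horel} has proved multiplicative collapse over $\F_p$ in certain cases
by obstruction theory for $E_2$-algebras.
Our aim is to show that the original argument can be made to work after all.

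\begin{theorem}[{\cite{Huebschmann,CF}}]\label{thm:main}
Suppose $H$ and $K$ are closed, connected subgroups of a connected Lie group $G$,
and take coefficients in a commutative ring $k$ in which $2$ and the torsion primes of
$G$, $H$ and $K$ are invertible.
Let $K\times H$ act on $G$ by $(x,h)\cdot g=xgh^{-1}$.
There are isomorphisms of graded $k$-algebras
\[
  H^*_K(G/H)\;\cong\; H^*_{K\times H}(G)\;\cong\;
  \Tor^*_{H^*(BG)}\bigl(H^*(BK),H^*(BH)\bigr),
\]
natural in the triple $(G,K,H)$.
If the action is free,\footnote{As usual for a biquotient, the action is understood to be proper,
which is automatic if $K$ or $H$ is compact. This convention is necessary:
if $G=\R\times (S^1)^2$, $K=\R\times 1$, and $H$ is the graph of a dense one-parameter subgroup,
then the action is free but the orbit space is indiscrete.}
this is the cohomology ring of the biquotient $K\backslash G/H$.
\end{theorem}

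The proof in~\cite{CF}, where $k$ is a principal ideal domain, compares two-sided bar constructions.
It requires the extended homotopy Gerstenhaber structure on cochains,
the strongly homotopy commutative structure derived from it~\cite{FranzSHC},
$A_\infty$-maps with controlled error terms and a formality map annihilating those terms~\cite{FranzHomog},
and a product on the two-sided bar construction with a matching Eilenberg--Moore theorem.
None of these is used below. Beyond textbook material, we quote only the classical description of
$H^*(BG)$ and $H^*(G/T)$ and the basic properties of the shuffle map
(Theorem~\ref{thm:Borel} and Lemma~\ref{lem:shuffle}).

The idea is as follows. The equivariant cohomology of a space with an action of a torus $S$
is computed by the \emph{singular Cartan model}, a noncommutative differential graded algebra
which contains $H^*(BS)$ in its center.
Hence ordered products of transgression cochains still define a cochain map from the Koszul complex.
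This map is multiplicative up to homotopy provided the anticommutators of the transgression cochains
are coboundaries, and we show that they always are.
We then show that the resulting isomorphism descends from a maximal torus to the whole group.
Both steps come from one identity, Lemma~\ref{lem:difference},
which compares the pullbacks of a transgression cochain along the action and along the projection.

Several of the ingredients are borrowed.
The singular Cartan model is due to F\'elix, Halperin and Thomas~\cite[\S7.3]{FHT}
and Franz~\cite{FranzKoszul}.
The device of making the generating $1$-cycles of a torus odd under inversion,
and the parity argument this permits, are Franz's, who uses them to annihilate
$\smile_2$-products~\cite[Prop.~9.7]{FranzHomog}; see also~\cite[\S8]{FranzToric}.
Lemma~\ref{lem:Koszul} is the differential graded form of Strickland's treatment of
products on quotients of ring spectra~\cite{Strickland},
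and our anticommutator is analogous to the bilinear form of Jeanneret and W\"uthrich~\cite{JW}.
Restriction to a maximal torus has been part of the subject since Baum~\cite{Baum}.
What we believe to be new is the general vanishing result, Proposition~\ref{prop:anticommute},
and the construction of the isomorphism by descent.

\begin{outline}
Section~\ref{sec:transgression} sets up transgression cochains and Koszul complexes,
and Section~\ref{sec:Cartan} recalls the singular Cartan model.
In Section~\ref{sec:anti} we show that transgression cochains anticommute up to coboundaries.
We deduce the isomorphism for tori in Section~\ref{sec:torus}
and prove Theorem~\ref{thm:main} in Section~\ref{sec:descent}.
Section~\ref{sec:example} contains an example.
For completeness, the appendix reproves that the singular Cartan model computes equivariant cohomology.
\end{outline}

\section{Transgression cochains and Koszul complexes}\label{sec:transgression}

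In this section we fix notation and collect what we need about actions of connected Lie groups.

\begin{notation}
Coefficients lie in a commutative ring $k$ in which $2$ is a unit.
Chains and cochains are normalized singular ones, the Koszul sign rule is in force,
and \emph{dga} abbreviates differential graded algebra.
The \emph{torsion primes} of a connected Lie group $L$ are the primes occurring as orders of
elements of $H^*(L;\Z)$. We call $L$ \emph{admissible} if they are units of $k$.
Tori and products of admissible groups are admissible.
From now on, all groups are admissible and all spaces are nonempty.
A \emph{maximal torus} of $L$ means one of a maximal compact subgroup.

For an $L$-space $X$ we write $X_L=EL\times_L X$, using a functorial model of $EL$,
and set $H^*_L(X)=H^*(X_L)$ and $R_L=H^*(BL)$.
A map $g\colon X'\to X$ is \emph{equivariant along} a homomorphism $\varphi\colon L'\to L$
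if $g(lx)=\varphi(l)g(x)$. We write $g^*$ for all the pullback maps it induces.
\end{notation}

\begin{definition}\label{def:P}
Every singular simplex of $BL$ lifts to $X_L$, so $C^*(BL)$ is a sub-dga of $C^*(X_L)$. Set
\[
  P_L(X)=H^{\mathrm{odd}}\bigl(C^*(X_L)/C^*(BL)\bigr),
\]
and let $\tau\colon P_L(X)\to R_L$ be the connecting homomorphism.
Thus $P_L(X)$ consists of classes of \emph{transgression cochains},
odd cochains whose coboundaries come from the base.
Restriction to the trivial group sends $u\in P_L(X)$ to a class $\bar u\in H^{\mathrm{odd}}(X)$.
When $L$ acts on itself by left translation, $L_L=EL$ is contractible,
so each $y\in R_L$ of positive even degree is $\tau u$ for a unique $u\in P_L(L)$.
The class $\bar u\in H^*(L)$ is the \emph{suspension} of $y$.
\end{definition}

\begin{theorem}[Borel {\cite[\S7, Thm.~19.1]{Borel}}, Bott \cite{Bott}]\label{thm:Borel}
Let $L$ be admissible, with maximal torus $T$.
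\begin{enumerate}
\item[(i)] $R_L$ is a polynomial ring $k[y_1,\dots,y_\ell]$ on generators of positive even degree,
and $H^*(L)$ is the exterior algebra on their suspensions.
\item[(ii)] $H^*(L/T)$ is a free $k$-module of finite rank, concentrated in even degrees.\footnote{%
These results are usually stated for compact $L$, with (i) over prime fields and (ii) over $\Z$.
A connected Lie group is homotopy equivalent to its maximal compact subgroups.
As for coefficients, let $k_0$ be $\Z$ with $2$ and the torsion primes inverted.
By the field case, $H^*(BL;k_0)$ is even and free of finite type.
Its module of indecomposables is also free, since its dimensions over the prime fields
are determined by the common Poincar\'e series.
Lifts of a basis satisfy (i) modulo each prime of $k_0$, hence over $k_0$, hence over $k$.}
\end{enumerate}
\end{theorem}

In particular $R_L$ is even, $P_L(X)$ is an $R_L$-module, $\tau$ is $R_L$-linear,
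and $R_{L\times L'}=R_L\otimes R_{L'}$.

\begin{notation}\label{not:mpq}
Given an $L$-space $X$, let $L\times L$ act on $L$ and on $L\times X$ by
\[
  (g,h)\cdot l=glh^{-1},\qquad (g,h)\cdot(l,x)=(glh^{-1},hx).
\]
The maps
\[
  m(l,x)=lx,\qquad p(l,x)=x,\qquad q(l,x)=l,\qquad \eta(x)=(1,x)
\]
are equivariant along $\pr_1$, along $\pr_2$, along the identity of $L\times L$,
and along the diagonal $L\to L\times L$, respectively.
The map $\eta$ exhibits $L\times X$ as the induced space $(L\times L)\times_L X$,
so $\eta^*\colon H^*_{L\times L}(L\times X)\to H^*_L(X)$ is an isomorphism.
As $m\eta=p\eta=\mathrm{id}_X$, we have
\begin{equation}\label{eq:m=p}
  m^*=p^*=(\eta^*)^{-1}\colon\ H^*_L(X)\longrightarrow H^*_{L\times L}(L\times X).
\end{equation}
Taking $X$ to be a point, we see that the structure map $R_{L\times L}\to H^*_{L\times L}(L)$
is the multiplication $R_L\otimes R_L\to R_L$. Hence there is an exact sequence
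\begin{equation}\label{eq:diagonal}
  0\longrightarrow P_{L\times L}(L)\overset{\tau}{\longrightarrow} R_L\otimes R_L
  \longrightarrow H^*_{L\times L}(L)\longrightarrow 0.
\end{equation}
For $f\in R_L$, define $w(f)\in P_{L\times L}(L)$ by $\tau w(f)=f\otimes 1-1\otimes f$.
By \eqref{eq:diagonal}, the classes $w(y_1),\dots,w(y_\ell)$ generate $P_{L\times L}(L)$
as a module over $R_L\otimes R_L$.
\end{notation}

On transgression cochains, $m^*$ and $p^*$ no longer agree,
but their difference comes from the group.

\begin{lemma}\label{lem:difference}
For every $u\in P_L(X)$, one has $m^*u-p^*u=q^*w(\tau u)$ in $P_{L\times L}(L\times X)$.
\end{lemma}

\begin{proof}
Consider the triple of complexes
\[
  C^*\bigl(B(L\times L)\bigr)\subset C^*(L_{L\times L})\subset C^*\bigl((L\times X)_{L\times L}\bigr).
\]
Since $\eta^*$ is an isomorphism in equivariant cohomology both for $X$ and for a point,
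it maps the quotient of the third complex by the second quasi-isomorphically to $C^*(X_L)/C^*(BL)$.
The long exact sequence of the triple therefore contains
\[
  P_{L\times L}(L)\overset{q^*}{\longrightarrow}P_{L\times L}(L\times X)
  \overset{\eta^*}{\longrightarrow}P_L(X).
\]
As $\eta^*(m^*u-p^*u)=u-u=0$, we have $m^*u-p^*u=q^*v$ for some $v$.
Applying $\tau$ gives $\tau v=\tau u\otimes1-1\otimes\tau u$, so $v=w(\tau u)$.
\end{proof}

\begin{definition}\label{def:system}
A \emph{system} $(L,X,\vec u)$ consists of a group $L$, an $L$-space $X$,
and a list $\vec u=(u_1,\dots,u_n)$ of homogeneous elements of $P_L(X)$.
It is \emph{complete} if $H^*(X)$ is the exterior algebra on $\bar u_1,\dots,\bar u_n$.
Its \emph{Koszul complex} is the commutative dga
\[
  \Lambda_L(\vec u)=R_L\otimes\Lambda[e_1,\dots,e_n],
  \qquad |e_i|=|u_i|,\quad dR_L=0,\quad de_i=\tau u_i.
\]
A \emph{map of systems} $(L',X',\vec u\,')\to(L,X,\vec u)$ is a map $g\colon X'\to X$,
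equivariant along some $L'\to L$, together with coefficients $c_{ij}\in R_{L'}$
of degree $|u_i|-|u'_j|$ such that $g^*u_i=\sum_j c_{ij}u'_j$.
It induces the dga map
\[
  g^\#\colon\Lambda_L(\vec u)\longrightarrow\Lambda_{L'}(\vec u\,'),
  \qquad e_i\longmapsto\textstyle\sum_j c_{ij}e'_j,
\]
extending $R_L\to R_{L'}$.
In particular, a system can be restricted along any homomorphism $L'\to L$.
We keep the name $\vec u$ for the restricted list and write $\rho_{L'}$ for the restriction maps,
both on Koszul complexes and on cohomology. Restriction preserves completeness.
\end{definition}

\begin{example}\label{ex:Tor}
Let $R_G=k[x_1,\dots,x_n]$ and $\vec w=(w(x_1),\dots,w(x_n))$.
Restricting to $G\times1$ shows that $\overline{w(x_i)}$ is the suspension of $x_i$,
so the system $(G\times G,G,\vec w)$ is complete by Theorem~\ref{thm:Borel}.
The elements $x_i\otimes1-1\otimes x_i$ form a regular sequence,
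so $\Lambda_{G\times G}(\vec w)$ resolves $R_G$ by free bimodules,
and this resolution splits as one of left modules.
Given homomorphisms $K\to G\leftarrow H$, it follows that the commutative dga
$R_K\otimes_{R_G}\Lambda_{G\times G}(\vec w)$ resolves $R_K$ by free right $R_G$-modules.
Tensoring with $R_H$ gives an isomorphism of graded algebras
\[
  H^*\Lambda_{K\times H}(\vec w)\cong\Tor^*_{R_G}(R_K,R_H).
\]
\end{example}

Our task is thus to identify $H^*\Lambda_L(\vec u)$ with $H^*_L(X)$ for a complete system.

\section{The singular Cartan model}\label{sec:Cartan}

The material of this section is known. It rests on the following classical facts.

\begin{lemma}[{\cite[\S5]{EML}, \cite[(17.6)]{EM}}]\label{lem:shuffle}
The Eilenberg--Zilber shuffle map $\nabla\colon C_*(X)\otimes C_*(Y)\to C_*(X\times Y)$
is a natural, unital, associative and graded-commutative chain homotopy equivalence.
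It is a map of coalgebras with respect to the Alexander--Whitney diagonal $\Delta$.
\end{lemma}

\begin{definition}\label{def:Cartan}
Let $S=(S^1)^r$ and let $X$ be an $S$-space.
By Lemma~\ref{lem:shuffle}, $C_*(S)$ is a graded-commutative dga,
$C_*(X)$ is a differential module over it, and
$\Delta(\xi\cdot c)=\Delta(\xi)\cdot\Delta(c)$ for $\xi\in C_*(S)$ and $c\in C_*(X)$.
Let $\gamma_i$ be the standard loop at $1$ around the $i$th circle factor,
let $\gamma_i^{-1}$ be its pointwise inverse, and set
\[
  \xi_i=\tfrac12(\gamma_i-\gamma_i^{-1})\in C_1(S).
\]
This is a cycle homologous to $\gamma_i$, and $\Delta\xi_i=\xi_i\otimes1+1\otimes\xi_i$.
Multiplication by $\xi_i$ is therefore a coderivation of $C_*(X)$,
and its transpose $\iota_i$ is a derivation of $C^*(X)$ of degree $-1$.
These derivations satisfy $d\iota_i=-\iota_id$ and $\iota_i\iota_j=-\iota_j\iota_i$,
and in particular $\iota_i^2=0$.
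The \emph{singular Cartan model} of $X$ is the dga
\[
  A_S(X)=k[t]\otimes C^*(X),\qquad D=d+\textstyle\sum_i t_i\iota_i,
\]
with the componentwise product, where $k[t]=k[t_1,\dots,t_r]$ and $|t_i|=2$.
The subring $k[t]$ is central and consists of cocycles.
The filtration by polynomial degree, which we call the \emph{$t$-filtration},
is finite in each total degree, and its spectral sequence has $E_1=k[t]\otimes H^*(X)$.
\end{definition}

\begin{discussion}\label{disc:coordinate}
Our tori will always come with a fixed decomposition into circles.
Call $\varphi\colon S'\to S$ a \emph{coordinate homomorphism}
if it maps each circle factor either trivially or isomorphically onto a circle factor.
Then each $\varphi_*\xi'_j$ is $0$ or some $\pm\xi_i$;
write $\varphi_*\xi'_j=\sum_i n_{ij}\xi_i$.
If $g\colon X'\to X$ is equivariant along $\varphi$,
then $\iota'_jg^*=\sum_i n_{ij}\,g^*\iota_i$, so pullback of cochains extends functorially to a dga map
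\[
  g^*\colon A_S(X)\longrightarrow A_{S'}(X'),\qquad t_i\longmapsto\textstyle\sum_j n_{ij}t'_j.
\]
Besides identities, we need only the projections of a product onto its factors,
the inclusion $1\to S$, and inversion $S\to S$. Inversion sends each $t_i$ to $-t_i$.
\end{discussion}

\begin{proposition}[cf.\ \cite{FHT,FranzKoszul}]\label{prop:Cartan}
The dga maps
\[
  A_S(X)\longrightarrow A_S(ES\times X)\longleftarrow A_1(X_S)=C^*(X_S)
\]
induced by the two projections from $ES\times X$ are quasi-isomorphisms.
\end{proposition}

A proof is given in Appendix~\ref{sec:appendix}.
Applying the proposition to the map from $X$ to a point, and using the five lemma, we may identify
\begin{gather*}
  R_S=k[t],\qquad H^*_S(X)=H^*A_S(X),\\
  P_S(X)=\{a\in A_S(X)^{\mathrm{odd}}: Da\in R_S\}\big/D\bigl(A_S(X)^{\mathrm{even}}\bigr),
  \qquad \tau[a]=Da.
\end{gather*}
These identifications respect products and $R_S$-module structures,
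and they are natural in maps equivariant along coordinate homomorphisms.
In particular, if $u=[a]$, then setting $t=0$ in $a$ gives a representative of $\bar u$.

\section{Anticommutativity}\label{sec:anti}

This section contains the one fact about commutativity that we need.

\begin{definition}\label{def:bracket}
For $u=[a]$ and $v=[b]$ in $P_S(X)$, set
\[
  \langle u,v\rangle=[ab+ba]\in H^*_S(X).
\]
The element $ab+ba$ is a cocycle because $Da$ and $Db$ are central,
and if $a=Dc$, it is the coboundary $D(cb-bc)$.
So this is a well-defined symmetric bilinear pairing.
It is natural in maps equivariant along coordinate homomorphisms.
\end{definition}

\begin{proposition}\label{prop:anticommute}
For every torus $S$ and $S$-space $X$, the pairing on $P_S(X)$ is zero.
\end{proposition}

\begin{proof}
We treat two special cases and reduce to them by Lemma~\ref{lem:difference}.

\smallskip
(a) \emph{The pairing on $P_{S\times S}(S)$ is zero.}
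The inversion $\sigma$ of $S$ is equivariant along the inversion of $S\times S$,
and $\sigma^*$ is multiplication by $(-1)^i$ on $R^{2i}_{S\times S}$.
By \eqref{eq:diagonal}, it is also multiplication by $(-1)^i$ on $P^{2i-1}_{S\times S}(S)$
and on $H^{2i}_{S\times S}(S)$.
If $|u|=2i-1$ and $|v|=2j-1$, then $\langle u,v\rangle$ has degree $2(i+j-1)$, so
\[
  (-1)^{i+j-1}\langle u,v\rangle=\sigma^*\langle u,v\rangle
  =\langle\sigma^*u,\sigma^*v\rangle=(-1)^{i+j}\langle u,v\rangle .
\]
Since $2$ is a unit, $\langle u,v\rangle=0$.

\smallskip
(b) \emph{For $u,v\in P_S(X)$, one has $\langle\pr_1^*u,\pr_2^*v\rangle=0$
in $H^*_{S\times S}(X\times X)$.}
The coalgebra $C=C_*(X)\otimes C_*(X)$ carries the $2r$ coderivations
$\xi_i\otimes1$ and $1\otimes\xi_i$,
which make $R_{S\times S}\otimes\operatorname{Hom}(C,k)$ a dga as in Definition~\ref{def:Cartan}.
By Lemma~\ref{lem:shuffle}, $\nabla\colon C\to C_*(X\times X)$ is a coalgebra map
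intertwining them with the $2r$ coderivations coming from the action of $S\times S$.
Its transpose thus gives a dga map
\[
  A_{S\times S}(X\times X)\longrightarrow R_{S\times S}\otimes\operatorname{Hom}(C,k),
\]
which the $t$-filtration shows to be a quasi-isomorphism.
For $c,c'\in C^*(X)$, this map sends $\pr_1^*c$ to $c\otimes1$ and $\pr_2^*c'$ to $1\otimes c'$,
and these commute in the graded sense.
Hence it annihilates the cocycle defining $\langle\pr_1^*u,\pr_2^*v\rangle$.

\smallskip
Now let $u,v\in P_S(X)$, and use Notation~\ref{not:mpq} with $L=S$.
Pulling (b) back along the $(S\times S)$-equivariant map $(m,p)\colon S\times X\to X\times X$
gives $\langle m^*u,p^*v\rangle=0$, and likewise $\langle p^*u,m^*v\rangle=0$.
By (a) and Lemma~\ref{lem:difference},
\[
  0=q^*\bigl\langle w(\tau u),w(\tau v)\bigr\rangle
   =\langle m^*u-p^*u,\ m^*v-p^*v\rangle
   =m^*\langle u,v\rangle+p^*\langle u,v\rangle .
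\]
By \eqref{eq:m=p}, this says $2\langle u,v\rangle=0$.
\end{proof}

\section{The quasi-isomorphism for a torus}\label{sec:torus}

We can now multiply transgression cochains as Cartan and Borel did.

\begin{definition}
Let $R$ be an evenly graded commutative $k$-algebra and $A$ a dga \emph{over $R$},
meaning that its differential is $R$-linear and its product $\mu$ is $R$-bilinear.
Here and in the next lemma, tensor products, maps and homotopies are all over $R$.
For cochain maps $\alpha\colon M\to A$ and $\beta\colon N\to A$, write
$\alpha\cdot\beta=\mu(\alpha\otimes\beta)\colon M\otimes N\to A$.
This operation is associative and respects homotopies.
A cochain map $\alpha$ between dgas over $R$ is \emph{homotopy multiplicative}
if $\alpha(1)=1$ and $\alpha\mu\simeq\alpha\cdot\alpha$.
Such a map induces an $R$-algebra map in cohomology.
The property is preserved by restriction of scalars and by composition with dga maps on either side.
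\end{definition}

\begin{lemma}\label{lem:Koszul}
Let $\Lambda$ be an exterior algebra over $R$ on odd generators $e_1,\dots,e_n$,
made a dga over $R$ by $de_i=f_i\in R$.
\begin{enumerate}
\item[(i)] Suppose $a_1,\dots,a_n\in A$ satisfy $|a_i|=|e_i|$ and $Da_i=f_i\cdot 1$,
and each $a_ia_j+a_ja_i$ is a coboundary. Then
\[
  \alpha\colon\Lambda\longrightarrow A,\qquad
  e_{i_1}\cdots e_{i_s}\longmapsto a_{i_1}\cdots a_{i_s}\quad(i_1<\dots<i_s)
\]
is a homotopy multiplicative cochain map.
\item[(ii)] Two homotopy multiplicative maps $\Lambda\to A$ are homotopic
if their values on each $e_i$ differ by a coboundary.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_1\otimes\dots\otimes\Lambda_n$ with $\Lambda_i=R\oplus Re_i$.
We use the following observation.
Suppose two cochain maps from $\Lambda_i$, or from $\Lambda_i\otimes\Lambda_j$, to $A$
agree on all basis elements except the top one, $e_i$ or $e_i\otimes e_j$,
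where they differ by $Dc$.
Then the map sending the top element to $c$ and the other basis elements to $0$
is a homotopy between them.

(i) The restrictions $\alpha_i=\alpha|_{\Lambda_i}$ are cochain maps,
hence so is $\alpha=\alpha_1\cdots\alpha_n$.
Since $a_ia_j+a_ja_i$ and $a_i^2=\frac12(a_ia_i+a_ia_i)$ are coboundaries, the observation gives
\[
  \alpha_i\cdot\alpha_j\simeq(\alpha_j\cdot\alpha_i)\circ(1\ 2),
  \qquad \alpha_i\cdot\alpha_i\simeq\alpha_i\mu,
\]
where $(1\ 2)$ transposes the tensor factors.
Let $\Pi\colon\Lambda\otimes\Lambda\to\bigotimes_i(\Lambda_i\otimes\Lambda_i)$
be the permutation bringing like factors together.
Applying the first relation repeatedly and then the second, we get
\[
  \alpha\cdot\alpha
  \simeq\bigl((\alpha_1\cdot\alpha_1)\cdots(\alpha_n\cdot\alpha_n)\bigr)\circ\Pi
  \simeq\bigl((\alpha_1\mu)\cdots(\alpha_n\mu)\bigr)\circ\Pi
  =\alpha\mu .
\]

(ii) Let $\beta$ be homotopy multiplicative.
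By induction, its composite with the iterated product $\Lambda^{\otimes n}\to\Lambda$
is homotopic to $\beta\cdots\beta$.
Restricting to $\Lambda_1\otimes\dots\otimes\Lambda_n\subset\Lambda^{\otimes n}$ gives
$\beta\simeq\beta|_{\Lambda_1}\cdots\beta|_{\Lambda_n}$.
By the observation, the homotopy class of $\beta|_{\Lambda_i}$
depends only on $\beta(e_i)$ modulo coboundaries.
\end{proof}

\begin{proposition}\label{prop:torus}
For each system $(S,X,\vec u)$ with $S$ a torus, there is a map of graded $R_S$-algebras
\[
  \theta\colon H^*\Lambda_S(\vec u)\longrightarrow H^*_S(X),
\]
such that $g^*\theta=\theta g^\#$ for every map of systems $g$ along a coordinate homomorphism.
If the system is complete, $\theta$ is an isomorphism.
\end{proposition}

\begin{proof}
Choose representatives $a_i\in A_S(X)$ of the $u_i$.
By Proposition~\ref{prop:anticommute} and Lemma~\ref{lem:Koszul}(i),
they define a homotopy multiplicative map $\alpha\colon\Lambda_S(\vec u)\to A_S(X)$ over $R_S$.
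Set $\theta=H^*(\alpha)$.

Let $g\colon(S',X',\vec u\,')\to(S,X,\vec u)$ be a map along a coordinate homomorphism,
and let $\alpha'$ be defined by representatives $a'_j$ of the $u'_j$.
Both $g^*\alpha$ and $\alpha'g^\#$ are homotopy multiplicative over $R_S$,
and their values $g^*a_i$ and $\sum_jc_{ij}a'_j$ on $e_i$ both represent $g^*u_i$.
By Lemma~\ref{lem:Koszul}(ii), they are homotopic.
This proves $g^*\theta=\theta g^\#$,
and taking $g$ to be the identity shows that $\theta$ does not depend on the $a_i$.

Finally, filter $\Lambda_S(\vec u)$ and $A_S(X)$ by polynomial degree.
As the $\tau u_i$ have positive degree, $\alpha$ induces on $E_1$ pages the $k[t]$-algebra map
$k[t]\otimes\Lambda[e_1,\dots,e_n]\to k[t]\otimes H^*(X)$ sending $e_i$ to $\bar u_i$.
For a complete system this is an isomorphism, and hence so is $\theta$.
\end{proof}

\section{Descent}\label{sec:descent}

It remains to pass from tori to general groups.

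\begin{notation}
Fix a system $(L,X,\vec u)$ and a maximal torus $T$ of $L$.
For any torus $S$ with a homomorphism $S\to L$, set
\[
  \Theta_S=\theta\rho_S\colon\
  H^*\Lambda_L(\vec u)\longrightarrow H^*\Lambda_S(\vec u)\longrightarrow H^*_S(X).
\]
Let $S\times T$ act on $L\times X$ through $L\times L$.
\end{notation}

\begin{discussion}
By Theorem~\ref{thm:Borel}, the Serre spectral sequence of $L/T\to BT\to BL$
is concentrated in even degrees, so it collapses.
Choose homogeneous $b_0=1,b_1,\dots,b_N\in R_T$ restricting to a basis of $H^*(L/T)$.
Up to weak equivalence, $X_T\to X_L$ is a bundle with fiber $L/T$.
So is $m\colon(L\times X)_{S\times T}\to X_S$,
because each fiber of $m\colon L\times X\to X$ is a copy of $L$ on which $T$ acts by translation.
In both cases the $b_\nu$ restrict to a basis on the fibers, so the Leray--Hirsch theorem says that
\begin{align}
  H^*_T(X)&\text{ is free over }H^*_L(X)\text{, via }\rho_T\text{, on the }b_\nu;\label{eq:LH1}\\
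  H^*_{S\times T}(L\times X)&\text{ is free over }H^*_S(X)\text{, via }m^*\text{, on the }p^*b_\nu.
  \label{eq:LH2}
\end{align}
In particular, $R_T$ is free over $R_L$ on the $b_\nu$.
\end{discussion}

\begin{lemma}\label{lem:descent}
The maps $m^*\Theta_S$ and $p^*\Theta_T$ from $H^*\Lambda_L(\vec u)$ to
$H^*_{S\times T}(L\times X)$ are equal.
\end{lemma}

\begin{proof}
Let $R_L=k[y_1,\dots,y_\ell]$ and consider the list
\[
  \vec v=\bigl(p^*u_1,\dots,p^*u_n,\ q^*w(y_1),\dots,q^*w(y_\ell)\bigr)
\]
in $P_{L\times L}(L\times X)$.
Since the $w(y_j)$ generate $P_{L\times L}(L)$, Lemma~\ref{lem:difference} gives
$m^*u_i=p^*u_i+\sum_jc_{ij}\,q^*w(y_j)$ for some $c_{ij}\in R_L\otimes R_L$.
Restricting to $S\times T$, we obtain maps of systems
\[
  (S,X,\vec u)\overset{m}{\longleftarrow}(S\times T,L\times X,\vec v)
  \overset{p}{\longrightarrow}(T,X,\vec u)
\]
along coordinate homomorphisms. The Koszul complex of the middle system is
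\[
  \Lambda_{S\times T}(\vec v)
  =R_S\otimes R_T\otimes\Lambda[e_1,\dots,e_n,e'_1,\dots,e'_\ell],
  \qquad de'_j=y_j\otimes1-1\otimes y_j,
\]
and we have $m^\#e_i=e_i+\sum_jc_{ij}e'_j$ and $p^\#e_i=e_i$.
By Proposition~\ref{prop:torus}, it suffices to show that $m^\#\rho_S$ and $p^\#\rho_T$
induce the same map in cohomology.

These two dga maps become equal after composition with the quotient map
\[
  \pi\colon\Lambda_{S\times T}(\vec v)\longrightarrow
  (R_S\otimes_{R_L}R_T)\otimes\Lambda[e_1,\dots,e_n]
\]
that kills the $e'_j$ and the $de'_j$.
By Example~\ref{ex:Tor}, the cohomology of $R_S\otimes R_T\otimes\Lambda[e'_1,\dots,e'_\ell]$
is $\Tor^*_{R_L}(R_S,R_T)$, which is $R_S\otimes_{R_L}R_T$ because $R_T$ is free over $R_L$.
Filtering by word length in the $e_i$ then shows that $\pi$ is a quasi-isomorphism.
\end{proof}

\begin{theorem}\label{thm:general}
For each system $(L,X,\vec u)$ there is a map of graded $R_L$-algebras
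\[
  \Theta\colon H^*\Lambda_L(\vec u)\longrightarrow H^*_L(X),
\]
natural in all maps of systems. If the system is complete, $\Theta$ is an isomorphism.
\end{theorem}

\begin{proof}
Given $z\in H^*\Lambda_L(\vec u)$, use \eqref{eq:LH1} to write
$\Theta_T(z)=\sum_\nu b_\nu\,\rho_T(z_\nu)$ with unique $z_\nu\in H^*_L(X)$,
and define $\Theta(z)=z_0$.
For any torus $S\to L$, Lemma~\ref{lem:descent} and the restriction of \eqref{eq:m=p}
to $S\times T$ give
\[
  m^*\Theta_S(z)=p^*\Theta_T(z)
  =\sum_\nu p^*b_\nu\cdot p^*\rho_T(z_\nu)
  =\sum_\nu p^*b_\nu\cdot m^*\rho_S(z_\nu).
\]
Comparing coefficients of $p^*b_0=1$ by \eqref{eq:LH2}, we conclude that
\begin{equation}\label{eq:restriction}
  \rho_S\Theta=\Theta_S=\theta\rho_S\qquad\text{for every torus }S\to L.
\end{equation}

Take $S=T$. As $\rho_T\colon H^*_L(X)\to H^*_T(X)$ is an injective $R_L$-algebra map
and $\Theta_T$ is an $R_L$-algebra map, $\Theta$ is an $R_L$-algebra map.
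Moreover, $\Lambda_T(\vec u)=\bigoplus_\nu b_\nu\Lambda_L(\vec u)$ as a complex,
and $\theta$ is $R_T$-linear.
So by \eqref{eq:LH1} and \eqref{eq:restriction},
the map $\theta\colon H^*\Lambda_T(\vec u)\to H^*_T(X)$ is a direct sum of $N+1$ shifted copies of $\Theta$.
If the system is complete, $\theta$ is an isomorphism by Proposition~\ref{prop:torus},
and hence so is $\Theta$.

For naturality, let $g\colon(L',X',\vec u\,')\to(L,X,\vec u)$ be a map of systems
and $S$ a maximal torus of $L'$.
Then $g$ restricts to a map of systems along the identity of $S$,
so \eqref{eq:restriction} and Proposition~\ref{prop:torus} give
\[
  \rho_S\,g^*\Theta=g^*\theta\rho_S=\theta g^\#\rho_S=\theta\rho_S\,g^\#=\rho_S\,\Theta g^\#.
\]
Since $\rho_S$ is injective on $H^*_{L'}(X')$, we have $g^*\Theta=\Theta g^\#$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The system $(K\times H,G,\vec w)$ of Example~\ref{ex:Tor} is complete,
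so Theorem~\ref{thm:general} gives an isomorphism of graded algebras
\[
  \Tor^*_{R_G}(R_K,R_H)\cong H^*\Lambda_{K\times H}(\vec w)
  \overset{\Theta}{\longrightarrow}H^*_{K\times H}(G).
\]
Since $G\to G/H$ is a principal $H$-bundle, the natural map $G_{K\times H}\to(G/H)_K$
is a weak equivalence.
If the action is free and proper, then $G\to K\backslash G/H$ is a principal $(K\times H)$-bundle,
so $G_{K\times H}\to K\backslash G/H$ is a weak equivalence too.

Let $\varphi\colon G'\to G$ be a homomorphism taking $K'$ into $K$ and $H'$ into $H$.
The entries of $\vec w\,'$ generate $P_{G'\times G'}(G')$, so $\varphi$ underlies a map of systems
$(G'\times G',G',\vec w\,')\to(G\times G,G,\vec w)$.
Then $\varphi^\#$ is a map of bimodule resolutions covering $R_G\to R_{G'}$,
so the resulting map $\Lambda_{K\times H}(\vec w)\to\Lambda_{K'\times H'}(\vec w\,')$
induces the standard map on Tor.
Naturality therefore follows from that of $\Theta$.
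\end{proof}

\section{Example}\label{sec:example}

A small example illustrates the theorem and the need to invert $2$.

\begin{example}
Let $G=\mathrm U(n)$, let $H$ be its center, and let $K=1$.
The $i$th Chern class restricts to $\binom ni t^i\in R_H$.
After changing the signs of the $e_i$, we find that $H^*(\mathrm{PU}(n))$ is the cohomology ring of
\[
  k[t]\otimes\Lambda[e_1,\dots,e_n],\qquad de_i=\tbinom ni t^i .
\]
Take $n=3$ and $k=\Z[\frac12]$.
Dividing by $e_3$ and $de_3=t^3$ is a quasi-isomorphism,
and the quotient is $k[t]/(t^3)\otimes\Lambda[e_1,y]$, where $y=e_2-te_1$ is a cocycle and $de_1=3t$.
Setting $z=t^2e_1$, we get
\[
  H^*\bigl(\mathrm{PU}(3);\Z[\tfrac12]\bigr)\cong
  \bigl(\Z[\tfrac12][t]\otimes\Lambda[y,z]\bigr)\big/(3t,\ t^3,\ tz),
  \qquad |y|=3,\quad |z|=5 .
\]
For $n=2$ and coefficients $\F_2$, on the other hand, the Koszul complex has cohomology
$\F_2[t]/(t^2)\otimes\Lambda[e_1]$, whereas the degree-one class of
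$\mathrm{PU}(2)\approx\R\mathrm P^3$ has nonzero square.
This is Baum's counterexample~\cite[p.~38]{Baum}.
\end{example}

\appendix
\section{Comparison with the Borel construction}\label{sec:appendix}

\begin{proof}[Proof of Proposition~\ref{prop:Cartan}]
The first map is a quasi-isomorphism by the $t$-filtration, since $ES$ is contractible.
For the second, consider more generally a principal $S$-bundle $E\to Y$
and the map $C^*(Y)\to A_S(E)$.

Suppose first that $E=S\times Y$.
The $t$-filtration has $E_1=k[t]\otimes H^*(S)\otimes H^*(Y)$ with differential $\sum_it_i\iota_i$.
The derivation $\iota_i$ annihilates $H^*(Y)$,
and on $H^1(S)$ it is, up to sign, evaluation on $[\gamma_i]$.
Thus $k[t]\otimes H^*(S)$ is the Koszul resolution of $k$, so $E_2=H^*(Y)$
and the map is a quasi-isomorphism.

Next, let $U,V\subset Y$ be open.
The subcomplex $C_*(E|_U)+C_*(E|_V)$ of $C_*(E|_{U\cup V})$ is a $C_*(S)$-submodule,
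and its inclusion is a chain homotopy equivalence.
By the $t$-filtration, we may use its dual in place of $C^*(E|_{U\cup V})$
to compute $H^*A_S(E|_{U\cup V})$.
Hence $U\mapsto H^*A_S(E|_U)$ has Mayer--Vietoris sequences, compatible with those of $U\mapsto H^*(U)$.
By induction and the five lemma, the map is a quasi-isomorphism
whenever the bundle has a finite trivializing open cover.

This applies to $E=(S^{2N+1})^r\times X$, a bundle pulled back from $(\mathbb C\mathrm P^N)^r$.
Choose an equivariant map $(S^{2N+1})^r\to ES$.
Its domain is $2N$-connected, so $E\to ES\times X$ and $E/S\to X_S$
induce isomorphisms in cohomology in degrees at most $2N$.
By the $t$-filtration, $A_S(ES\times X)\to A_S(E)$ does so in degrees less than $2N$.
Hence so does $C^*(X_S)\to A_S(ES\times X)$, and $N$ is arbitrary.
\end{proof}

\end{document}
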